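# Optimal Markov approximation of semi-Markov processes in total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a time- and duration-dependent semi-Markov process can be approximated by a function of a time-homogeneous Markov chain with at most $N$ states and exit rates at most $\gamma$. The error is measured in total variation on path space. For positive $C^s$ intensities, the optimal error has exact order $(n\log n)^{-s/2}$, where $n=\min(N,\gamma)$. For Lipschitz intensities that may vanish, the optimal error at rate $\gamma$ has exact order $\gamma^{-1/2}$, and $O(\gamma)$ states suffice. The lower bound in $N$ rests on a singular value inequality for arbitrary finite Markov generators.

## 1. Introduction

### Setting

Let $Z$ be a semi-Markov process on $\{1,\dots,J\}$, $J\ge2$, started in state 1 with duration 0. Let $U(t)$ be the time since the last jump. In state $i$, the process jumps to $j\ne i$ at rate $\Lambda_{ij}(t,U(t))$.

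An *$(N,\gamma)$-model* is a process $\hat Z=\Phi(X)$, where $X$ is a time-homogeneous Markov jump process with at most $N$ states and exit rates at most $\gamma$, and $\Phi$ is a map into $\{1,\dots,J\}$. The initial law of $X$ is arbitrary. One of $N,\gamma$ may be infinite, and $N=\infty$ means countably many states.

Write $s=a+\vartheta$ with $a\in\mathbb N_0$ and $0<\vartheta\le1$. The $C^s$ norm is the maximum of the sup norms of the derivatives of order at most $a$ and the $\vartheta$-Hölder seminorms of those of order $a$. Thus $s=1$ means bounded and Lipschitz. Fix $0<\kappa<K$ and define two classes.

- $\mathcal H_s$ consists of all $\Lambda$ with $\Lambda_{ij}:\mathbb R^2\to[0,\infty)$ and $\|\Lambda_{ij}\|_{C^s}\le K$ for $i\ne j$.
- $\mathcal H_s^+$ consists of those $\Lambda\in\mathcal H_s$ for which each $\Lambda_{ij}$, $i\ne j$, is either identically zero or everywhere at least $\kappa$.

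For a fixed horizon $T$, put
$$\mathcal E(\mathcal H;N,\gamma)=\sup_{\Lambda\in\mathcal H}\ \inf_{(N,\gamma)\text{-models }\hat Z} d_{TV}\big(\mathrm{Law}(Z|_{[0,T]}),\mathrm{Law}(\hat Z|_{[0,T]})\big).$$
An error of at most $\epsilon$ means that $(Z,U)$ and $(\hat Z,\hat U)$ can be coupled to coincide on all of $[0,T]$ with probability at least $1-\epsilon$.

### Previous results

The best results I know for this problem are those of Bladt, Minca and Peralta [1], who extend the duration-independent case of Bladt and Peralta [2].

- For bounded càdlàg intensities, they construct a process which, conditionally on a Poisson grid, is an $(\infty,\gamma)$-model. It converges almost surely in the Skorokhod $J_1$ topology [1, Theorem 3.2]. The time distortion is $O(\gamma^{-1/2+\varepsilon})$ with high probability.
- For Lipschitz intensities, they give a model with deterministic rates. With high probability, its one-time distributions are within $O(\gamma^{-1/2+\varepsilon})$ of those of the conditional model [1, Theorem 4.1].

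On a bounded horizon their chain uses on the order of $\gamma^2$ states, so these bounds are $N^{-1/4+\varepsilon}$ in terms of size. They give no total variation bound for paths and no lower bound.

Weak denseness of Markovian point processes is due to Asmussen and Koole [3]. Sangüesa [4] bounds the error of accelerated approximations of a single distribution function. Classical restrictions on $N$-state chains concern the variance of an absorption time [5] or the location of an eigenvalue [6].

### New results

**Theorem 1.** Let $n=\min(N,\gamma)\in[2,\infty)$. The following bounds hold with constants $c,C>0$ depending only on $s,K,\kappa,J,T$.

(a) For every $s>0$,
$$c\,(n\log n)^{-s/2}\le\mathcal E(\mathcal H_s^+;N,\gamma)\le C\,(n\log n)^{-s/2}.$$

(b) For $0<s\le1$,
$$c\max\{\gamma^{-s/2},(N\log N)^{-s/2}\}\le\mathcal E(\mathcal H_s;N,\gamma)\le C\,n^{-s/2}.$$

Part (b) with $s=1$ has the hypothesis of [1, Theorem 4.1]. It gives error $N^{-1/2}$ in place of $N^{-1/4+\varepsilon}$, measured against the true process and in total variation for the whole path. Part (a) gives every polynomial order for smooth positive intensities.

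The lower bounds use only a two-state model without duration dependence. The same rates therefore hold for inhomogeneous Markov processes, and for approximating a lifetime on $[0,T]$ by possibly defective phase-type laws. In particular, duration dependence costs only a constant factor.

The construction also strengthens the almost sure convergence in [1, Theorem 3.2], with no smoothness and no conditioning.

**Corollary 2.** Let the intensities be bounded and measurable. There are finite-state models $\hat Z_m$, coupled with $Z$, such that almost surely $(\hat Z_m,\hat U_m)=(Z,U)$ on $[0,m]$ for all large $m$.

The lower bound in $N$ uses the following inequality, which assumes neither reversibility nor a bound on the rates.

**Theorem 3.** Let $Q$ be an $N\times N$ matrix with nonnegative off-diagonal entries and nonpositive row sums. Let $\alpha$ be a subprobability row vector from whose support every state is reachable. Put $L=\mathrm{Id}-Q$, $P_t=e^{-tL}$ and $\pi=\alpha L^{-1}$. Then the singular values $\sigma_1\ge\sigma_2\ge\cdots$ in $L^2(\pi)$ satisfy
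$$\sigma_m(L^qP_t)\le\Big(\frac{eqN}{2mt}\Big)^q\qquad(m,q\in\mathbb N,\ t>0).$$

**Scope.** The observed state space is finite here, whereas [1] also treats general spaces. Part (b) is sharp when $N\ge\gamma$, but otherwise leaves a gap of at most a factor $(\log N)^{s/2}$. The constants are not optimized.

We take $T=1$, since rescaling time changes only constants. The constants $c,C$ may change from line to line, but never depend on the number of jumps $k$.

## 2. From polynomials to Markov chains

### Path densities

Fix a smooth $\theta:[0,1]\to\mathbb R$ with $\theta(y)=-\log y$ on $[e^{-1},1]$. Put
$$\mu_{ij}(a,b)=e^{\theta(b)}\Lambda_{ij}\big(\theta(b),\theta(b)-\theta(a)\big),\qquad \mu_i=\sum_{j\ne i}\mu_{ij}.$$
Replace $\Lambda_{ij}(t,u)$ by $e^{-t}\mu_{ij}(e^{-(t-u)},e^{-t})$. This does not change $Z$ on $[0,1]$, and now $Z$ has finitely many jumps on $[0,\infty)$.

A path consists of a word $w=(i_0,\dots,i_k)$ of visited states and jump times $0=t_0<t_1<\dots<t_k$. Put $x_l=t_l-t_{l-1}$ and $y_l=e^{-t_l}$. For $k\ge1$, the paths with word $w$ have density
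$$f_w(y)=\prod_{l=1}^kp_l(y_{l-1},y_l)\quad\text{on }\Sigma_k=\{1=y_0>y_1>\dots>y_k>0\}.$$
Here
$$p_l(a,b)=\mu_{i_{l-1}i_l}(a,b)\exp\Big(-\int_b^a\mu_{i_{l-1}}(a,z)\,dz\Big),$$
except that $p_k$ has the extra factor $\exp(-\int_0^b\mu_{i_k}(b,z)\,dz)$.

We have $\|p_l\|_{C^s([0,1]^2)}\le C$. For $\Lambda\in\mathcal H_s^+$, either $f_w\equiv0$ or all $p_l\ge3c_0$, where $c_0>0$ is a constant. The simplex $\Sigma_k$ has volume $1/k!$.

### Cost

Say that a function $F$ on $\Sigma_k$ has *cost at most $n$* if
$$F=B_0e^{x_1W_1}B_1\cdots e^{x_kW_k}B_k,$$
where the $B_l$ are entrywise nonnegative, and each $W_l$ has order at most $n$, nonnegative off-diagonal entries, diagonal entries at least $-n$, and spectrum in $(-\infty,0]$.

Block-diagonal matrices show that cost is subadditive. Multiplying by a nonnegative constant does not increase it.

**Lemma 4.** Suppose that $F_w$ has cost at most $n_w$ for finitely many words $w$, of lengths $k_w\ge1$. Put $F_w=0$ for the other words, and suppose that $\sum_w\|F_w-f_w\|_{L^1}\le\epsilon<1$. Then there is a model within total variation $\epsilon$ of $Z$, with at most $1+\sum(k_wn_w+1)$ states and exit rates at most $\max(n_w+k_w)$.

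*Proof.* We use the usual normalization of a positive realization; see [7]. Fix $w$ and put $V_l=W_l-(k-l+1)\mathrm{Id}$. The Jacobian of $x\mapsto y$ is $\prod y_l$, so
$$F_w\,dy=B_0e^{x_1V_1}B_1\cdots e^{x_kV_k}B_k\,dx.$$
Let $\psi_{k+1}=1$ and $\psi_l=\int_0^\infty e^{xV_l}B_l\psi_{l+1}\,dx\ge0$. Then $V_l\psi_l+B_l\psi_{l+1}=0$. By this identity, indices where $\psi$ vanishes lead only to other such indices. We may therefore delete them without changing the product.

Take states $(w,l,\xi)$, $1\le l\le k+1$, labelled $i_{l-1}$, with transition rates
$$\frac{V_l(\xi,\xi')\psi_l(\xi')}{\psi_l(\xi)}\ \text{ to }(w,l,\xi'),\qquad \frac{B_l(\xi,\xi')\psi_{l+1}(\xi')}{\psi_l(\xi)}\ \text{ to }(w,l+1,\xi').$$
The exit rate is $-V_l(\xi,\xi)$, and the single state at stage $k+1$ is absorbing. Give $(w,1,\xi)$ initial weight $B_0(\xi)\psi_1(\xi)$. The factors $\psi$ telescope, so the resulting path measure is $F_w\,dy$.

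Add one absorbing state, labelled 1, with weight $\mathbb P(Z\text{ never jumps})$. The total weight is within $\epsilon$ of 1. After normalization the $L^1$ error is at most $2\epsilon$. ∎

### Bernstein clocks

Let $\phi_d(y)$ be the row vector with entries $\phi_{d,i}(y)=\binom diy^i(1-y)^{d-i}$. Let $\mathcal P_d$ be the cone generated by these entries, and $\mathcal P_{d,d'}$ the cone generated by the products $\phi_{d,i}(a)\phi_{d',j}(b)$. Then $\mathcal P_d\subset\mathcal P_{d+1}$ and $\mathcal P_d\mathcal P_{d'}\subset\mathcal P_{d+d'}$.

Let $G_d$ generate the death process $i\to i-1$ at rate $i$ on $\{0,\dots,d\}$. Binomial thinning gives
$$\phi_d(ye^{-x})=\phi_d(y)e^{xG_d}.\tag{1}$$

Let $u_l$ (a row), $v_l$ (a column) and $\beta$ be vectors of $r$ real polynomials of degree at most $d$, where $r,d\ge1$. Let $h(a,b)$ have degree at most $d$ in each variable, and let $\eta_1,\dots,\eta_r\in[0,1]$. With $q_l(a,b)=u_l(a)v_l(b)$, consider functions of the two forms
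$$F=\prod_{l=1}^kq_l(y_{l-1},y_l),\tag{I}$$
$$F=\prod_{l<j}q_l(y_{l-1},y_l)\cdot h(y_{j-1},y_j)\sum_{\rho=1}^r\beta_\rho(y_j)\prod_{l>j}q_l\Big(\frac{\eta_\rho y_{l-1}}{y_j},\frac{\eta_\rho y_l}{y_j}\Big).\tag{II}$$
There is no restriction on the rank of $h$.

Call the $2k$ objects $u_l,v_l,h,\beta$ that occur in $F$ its *data*. The *Bernstein norm* of a datum is the largest norm of its coefficients in the degree-$d$ Bernstein basis, or the tensor basis for $h$. We use the $\ell^1$ norm for $u_l$ and $\beta$, and the $\ell^\infty$ norm for $v_l$.

**Lemma 5.**

(i) If all Bernstein coefficients of the data are nonnegative, then $F$ has cost at most $5krd$.

(ii) In general, let $\Omega(F)$ be the product of the Bernstein norms of the data. Then $\Omega(F)+F$ has cost at most $4^k\cdot5krd$.

*Proof.* (i) Let $A_1,\dots,A_m$ be compatible matrices with at most $r$ rows and entries in $\mathcal P_{d'}$. Let $z_0\in[0,1]$ and $z_l=z_{l-1}e^{-x_l}$. Put
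$$E_l(z)=\mathrm{Id}\otimes\phi_{(m-l+1)d'}(z),\qquad W_l=\mathrm{Id}\otimes G_{(m-l+1)d'},$$
where the identity has as many rows as $A_l$, and put $E_{m+1}=\mathrm{Id}$.

The entries of $A_lE_{l+1}$ lie in $\mathcal P_{(m-l+1)d'}$. Hence $A_l(z)E_{l+1}(z)=E_l(z)B_l$ for a constant matrix $B_l\ge0$. By (1),
$$A_1(z_1)\cdots A_m(z_m)=E_1(z_0)e^{x_1W_1}B_1\cdots e^{x_mW_m}B_m.\tag{2}$$
Only the first factor depends on $z_0$. For form (I), take $z_0=1$, $A_l=v_lu_{l+1}$ and $A_k=v_k$, and multiply on the left by $u_1(1)$.

For form (II), the identity $1-az=(1-a)+a(1-z)$ shows that $h(a,az)\beta_\rho(az)\in\mathcal P_{3d,2d}$. So there is a row vector $g$ with entries in $\mathcal P_{3d}$ such that
$$\big(h(y_{j-1},y_j)\beta_\rho(y_j)\big)_{\rho\le r}=g(y_{j-1})\,e^{x_j(\mathrm{Id}_r\otimes G_{2d}^\top)}\big(\mathrm{Id}_r\otimes\phi_{2d}(1)^\top\big).$$
This is stage $j$ of the representation.

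For the earlier stages, use (2) with $A_{j-1}=v_{j-1}g$, or take $B_0=g(1)$ if $j=1$. For the later stages, use (2) with $z_0=\eta_\rho$. Only the leading row vector depends on $\rho$, so these rows can be stacked into a matrix and absorbed into $B_j$. If $j=k$, that matrix is a column of ones. All orders are at most $r(4kd+1)$, and all diagonal entries are at least $-4kd$.

(ii) By scaling, assume that each Bernstein norm is 1. For each datum $P$, choose a polynomial $\bar P$ whose coefficients dominate those of $P$ in absolute value, as follows. For $v_l$ and $h$, all coefficient entries of $\bar P$ are 1. For $u_l$ and $\beta$, each coefficient vector of $\bar P$ has sum 1. With the data $\bar P$, both (I) and (II) equal 1.

The polynomials $P^\pm=(\bar P\pm P)/2$ have nonnegative coefficients. By multilinearity, $1+F$ is twice the sum of the functions with data $P^\pm$ having an even number of minus signs. Apply (i) to each. ∎

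## 3. Upper bounds

### Two polynomial lemmas

The first lemma is a variant of the coefficient bound of Vinayak, Kong, Valiant and Kakade [8, Proposition 4.2], without its polynomial prefactor. The proof uses a Maclaurin-type estimate for symmetric functions; compare [9].

**Lemma 6.** Let $P=\sum_ic_i\phi_{d,i}$ have degree at most $D$, where $1\le D\le d$, and take values in a finite-dimensional real normed space. Put $\|P\|=\sup_{[0,1]}\|P(y)\|$ and $X=e^3D^2/d$. Then
$$\|c_i\|\le2e^{2X}\|P\|,\qquad\text{and}\qquad\|c_i-P(i/d)\|\le X\|P\|\ \text{ if }X\le1.$$

*Proof.* By duality we may take $P$ scalar with $\|P\|=1$. The cases $i=0,d$ are trivial. Put $x=i/d$ and $\varsigma^2=x(1-x)$.

Write $2(x+z)-1=\cos(\omega+\mathrm i\eta)$ and $x'=2x-1$. Then
$$4|z|^2=(\cos\omega-x'\cosh\eta)^2+(1-x'^2)\sinh^2\eta\ge4\varsigma^2\eta^2.$$
Bernstein's growth inequality gives $|P(x+z)|\le e^{D|\eta|}\le e^{D|z|/\varsigma}$. By Cauchy's estimate,
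$$|P^{(r)}(x)|/r!\le\big(eD/(r\varsigma)\big)^r.$$

Let $e_r$ be the elementary symmetric polynomial. The $i$th Bernstein coefficient of $y\mapsto(y-x)^r$ is $e_r(\xi_1-x,\dots,\xi_d-x)/\binom dr$, where $\xi\in\{0,1\}^d$ has $i$ ones. Indeed, this expression has mean $(y-x)^r$ when the $\xi_l$ are independent Bernoulli$(y)$.

Since $\sum(\xi_l-x)=0$ and $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$, we have
$$\Big|\prod_l\big(1+z(\xi_l-x)\big)\Big|\le\exp(d\varsigma^2|z|^2/2).$$
Thus $e_1=0$, and Cauchy's estimate gives $|e_r|\le(ed\varsigma^2/r)^{r/2}$. Expanding $P$ at $x$ and using $\binom dr\ge(d/r)^r$, we obtain
$$|c_i-P(x)|\le\sum_{r\ge2}(X/r)^{r/2}.$$
For $X\le1$ the sum is at most $X$. In general, its $r$th term is at most $2^{-r}e^{2X}$. ∎

For polynomials in two variables, we apply the lemma in each variable in turn. The bounds become $4e^{4X}\|P\|$ and $3X\|P\|$.

**Lemma 7.** For each integer $R\ge1$ there are $4R$ nodes $\eta_\rho\in[0,1]$ and polynomials $\beta_\rho$ of degree at most $2R$ such that $\sum_\rho|\beta_\rho|\le3$ on $[0,1]$, and $P=\sum_\rho P(\eta_\rho)\beta_\rho$ whenever $\deg P\le R$.

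*Proof.* Let $\mathcal K_R(\omega)=\sum_{|j|<R}(1-|j|/R)e^{\mathrm ij\omega}\ge0$ be the Fejér kernel, and let $V=2\mathcal K_{2R}-\mathcal K_R$ be the de la Vallée Poussin kernel. Put $y=(1+\cos\omega)/2$, $\omega_\rho=2\pi\rho/(4R)$, $\eta_\rho=(1+\cos\omega_\rho)/2$, and
$$\beta_\rho(y)=\frac{V(\omega-\omega_\rho)+V(\omega+\omega_\rho)}{8R}.$$
The Fourier coefficients of $V$ equal 1 for $|j|\le R$. Averaging over the $\omega_\rho$ integrates trigonometric polynomials of degree below $4R$ exactly. Both claims follow. ∎

### Approximating one word

Put $\mathsf c(M)=M^2/\log M$ in case (a) of Theorem 1, and $\mathsf c(M)=M^2$ in case (b).

**Proposition 8.** For each word with $k\ge1$ jumps and each real $M\ge2$, there is a function $F$ of cost at most $C^k\mathsf c(M)$ with $\sup_{\Sigma_k}|F-f_w|\le C^kM^{-s}$.

*Proof.* Fix a large constant $C_0$. If $f_w\equiv0$ or $M<1024\,C_0^k$, take $F=0$. Otherwise round $M$ down so that $M=1024^m\ge C_0^k$. For $0\le i\le I:=2m$, put
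$$D_i=4^{-i}M,\qquad R_i=8^i.$$
Then
$$R_i\le R_I=D_I=M^{3/5}\le D_i,\qquad D_iR_i=2^iM,\qquad D_i^2R_i=2^{-i}M^2.\tag{3}$$
As in sparse-grid approximation, we pair a fine correction to one factor with coarse approximations of the others.

Write $\Pi[q]=\prod_lq_l(y_{l-1},y_l)$. We will choose functions satisfying, in sup norm,
$$\|P_{l,i}-p_l\|\le CD_i^{-s},\qquad\|h_{j,i}-(P_{j,i}-P_{j,i+1})\|\le C(D_iR_i)^{-s},$$
$$\Big\|H_{j,i}-\prod_{l\ne j}p_l(y_{l-1},y_l)\Big\|\le C^kR_i^{-s}.$$
We then set
$$F=\Pi[P_{\cdot,I}]+\sum_{i<I}\sum_{j=1}^kh_{j,i}(y_{j-1},y_j)\,H_{j,i}.\tag{4}$$

Telescoping over the $k$ factors shows that the inner sum is within $C^k(D_iR_i)^{-s}$ of $\Pi[P_{\cdot,i}]-\Pi[P_{\cdot,i+1}]$. Also $\|\Pi[P_{\cdot,0}]-f_w\|\le C^kM^{-s}$. By (3), $\|F-f_w\|\le C^kM^{-s}$. It remains to make the choices and bound the cost.

**Case (a).** By Jackson's theorem there are polynomials $p_l^D$, of degree at most $D$ in each variable, with $\|p_l^D-p_l\|\le CD^{-s}$. Take
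$$P_{l,i}=p_l^{D_i},\qquad h_{j,i}=P_{j,i}-P_{j,i+1},\qquad H_{j,i}=\prod_{l\ne j}p_l^{R_i}(y_{l-1},y_l).$$

*The corrections.* By Lemma 7 in the first variable, $p_l^{R_i}=u_lv_l$, with vectors of length $4R_i$ and degree at most $2R_i$. Moreover $\|u_l\|_{\ell^1}\le3$ and $\|v_l\|_{\ell^\infty}\le C$ on $[0,1]$.

The polynomial
$$\eta\mapsto\prod_{l>j}p_l^{R_i}(\eta y_{l-1}/y_j,\ \eta y_l/y_j)$$
has degree at most $2kR_i$. Apply Lemma 7 to it and evaluate at $\eta=y_j$. This writes $h_{j,i}H_{j,i}$ exactly in form (II), with $r=8kR_i$ after padding with zeros.

Fix $A\ge1$ with $4e^3/A\le s/10$, and use the Bernstein degree
$$d_i=\lceil AD_i^2/\log M\rceil+16k^2R_i^2\ \ge D_i.$$
By Lemma 6, every datum other than $h_{j,i}$ has Bernstein norm at most $C$. The Bernstein norm of $h_{j,i}$ is at most $CD_i^{-s}M^{s/10}\le CM^{-s/2}$. So each correction has $\Omega\le C^kM^{-s/2}$.

By Lemma 5(ii) and (3), the corrections, each increased by its constant $\Omega$, have total cost at most
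$$C^k\sum_iR_id_i\le C^k\big(M^2/\log M+M^{9/5}\big).$$

*The first term of (4).* Put $D_*=2^m=M^{1/10}$. By telescoping and Lemma 7, $\Pi[p^{D_I}]-\Pi[p^{D_*}]$ is a sum of $k$ functions of form (I), with $r=4D_I$ and $d=4D_I^2$. By Lemma 6, each has $\Omega\le C^kD_*^{-s}$. After adding these constants, their total cost is at most $C^kM^{9/5}$.

For $C_0$ large we have $p_l^{D_*}\ge2c_0$. Take $d=\lceil A'D_*^2\rceil$ with $A'$ a large constant. By Lemma 6, all degree-$d$ Bernstein coefficients of $p_l^{D_*}$ are at least $c_0$, so $p_l^{D_*}-c_0\in\mathcal P_{d,d}$. Expanding the product writes $\Pi[p^{D_*}]-c_0^k$ as a sum of $2^k-1$ functions of form (I), with nonnegative coefficients and $r=d+1$. Its cost is at most $C^kM^{2/5}$.

*Assembly.* Let $\Omega_{\rm tot}$ be the sum of all the added constants. Then $\Omega_{\rm tot}\le C^kM^{-s/10}$, with $C$ independent of $C_0$. Hence $\Omega_{\rm tot}\le c_0^k$ when $C_0$ is large. The function $F$ is the sum of the pieces whose costs we have bounded and the nonnegative constant $c_0^k-\Omega_{\rm tot}$. So its cost is at most $C^k\mathsf c(M)$.

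**Case (b).** No positive constant is available here, so we make the corrections nonnegative. We compare Bernstein coefficients by hypergeometric sampling, following Nacu and Peres [10].

Let $[a]_D=\lfloor Da\rfloor/D$. For $d\ge D^2$, let $\xi_a$ have the law of $\mathrm{Bin}(d,a)/d$, and put
$$u_\rho^{D,d}(a)=\mathbb P([\xi_a]_D=\rho/D),\qquad\mathcal B_{D,d}\,g(a,b)=\sum_{\rho=0}^Du_\rho^{D,d}(a)\,\mathbb E\,g(\rho/D,\xi_b).$$
For $g\ge0$, this has the form $u(a)v(b)$, with $r=D+1$ and entries in $\mathcal P_d$. The binomial variance gives
$$\sum_\rho u_\rho^{D,d}(a)\,|a-\rho/D|^s\le CD^{-s},\qquad\|\mathcal B_{D,d}\,g-g\|\le C\|g\|_{C^s}D^{-s}.\tag{5}$$
Take $d_i=(i+1)^2D_i^2$, which decreases in $i$. For a large constant $\Theta$, put
$$P_{l,i}=\mathcal B_{D_i,d_i}\big(p_l-\Theta D_i^{-s}\big)_+.$$

Fix $l$ and put $g_i(a,b)=(p_l([a]_{D_i},b)-\Theta D_i^{-s})_+$. By degree elevation, the degree-$d_i$ coefficient of $P_{l,i}-P_{l,i+1}$ at a grid point $z$ is
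$$g_i(z)-\mathbb E\,g_{i+1}(\xi).$$
Here $\xi_1,\xi_2$ are independent sample proportions. Each comes from $d_{i+1}$ draws without replacement from a population of size $d_i$, with success proportion $z_1$ or $z_2$ respectively.

Let $Y=|p_l([\xi_1]_{D_{i+1}},\xi_2)-p_l([z_1]_{D_i},z_2)|$. Then $Y\le C(D_i^{-s}+|\xi-z|^s)$, so $\mathbb EY^2\le CD_i^{-2s}$. For $\Theta$ large,
$$g_{i+1}(\xi)-g_i(z)\le\big(Y-\Theta(4^s-1)D_i^{-s}\big)_+\le Y\,\mathbf 1\{|\xi-z|_\infty>1/D_{i+1}\}.$$
By Hoeffding's inequality for sampling without replacement, the last event has probability at most $4e^{-2(i+2)^2}$. By Cauchy–Schwarz, every coefficient is therefore at least
$$-CD_i^{-s}e^{-(i+2)^2}\ge-C(D_iR_i)^{-s}.$$
Define $h_{l,i}\in\mathcal P_{d_i,d_i}$ by replacing the negative coefficients with zero.

Let $H_{j,i}$ be the expression (II) without the factor $h$, taking
$$q_l=\mathcal B_{R_i,d_i}p_l,\qquad\beta=u^{R_i,d_i},\qquad\eta_\rho=\rho/R_i\quad(0\le\rho\le R_i).$$
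On $\Sigma_k$, the ratios $y_l/y_j$ with $l\ge j$ are at most 1. Hence $\eta\mapsto\prod_{l>j}p_l(\eta y_{l-1}/y_j,\eta y_l/y_j)$ is $s$-Hölder with constant $C^k$. So (5) gives the required bound on $H_{j,i}$.

All data in (4) now have nonnegative coefficients. By Lemma 5(i) and (3), the cost is at most
$$C^k\sum_{i\le I}R_id_i\le C^kM^2\sum_{i\ge0}(i+1)^22^{-i}.\qquad∎$$

### Proof of the upper bounds in Theorem 1

Fix a large constant $A$ and put $M_k=M/A^k$. For each of the at most $J^k$ words with $k$ jumps, apply Proposition 8 with $M_k$ if $M_k\ge2$. Otherwise take $F_w=0$. In both cases $\|F_w-f_w\|_\infty\le C^kM_k^{-s}$. Thus
$$\sum_w\|F_w-f_w\|_{L^1}\le M^{-s}\sum_{k\ge1}\frac{(CJA^s)^k}{k!}\le C'M^{-s}.$$

When $M_k\ge2$, we have $1\le\mathsf c(M_k)\le2A^{-k}\mathsf c(M)$. For $A$ large, the number of states and the exit rates in Lemma 4 are therefore at most $C'\mathsf c(M)$.

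Choose $M=c\sqrt{n\log n}$ in case (a) and $M=c\sqrt n$ in case (b). Bounded $n$ is covered by $d_{TV}\le1$. ∎

### Proof of Corollary 2

Set the original intensities to zero after time $m$. Each word then has a nonnegative density $f_w\in L^1(\Sigma_k)$, and $\sum_w\|f_w\|_{L^1}\le1$.

Each $f_w$ is an $L^1$ limit of nonnegative continuous functions on $[0,1]^k$. By Bernstein's theorem, it is therefore a limit of nonnegative combinations of products $\prod_l\phi_{d,j_l}(y_l)$. These have finite cost by Lemma 5(i). The proof of Lemma 4 uses no smoothness, so it gives a finite model $\hat Z_m$ within $2^{-m}$ of $Z$ on $[0,m]$.

Couple each $\hat Z_m$ maximally to $Z$ on $[0,m]$, conditionally independently given $Z$. The Borel–Cantelli lemma finishes the proof. ∎

## 4. Proof of Theorem 3

For $m>N$ the singular value is zero, so assume $m\le N$. For an operator $R$ on real $L^2(\pi)$, put
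$$\|R\|_{(m)}=\big(\sigma_1(R)\cdots\sigma_m(R)\big)^{1/m}=\|{\wedge^mR}\|^{1/m}.$$
This quantity is submultiplicative and at least $\sigma_m(R)$.

**Step 1: the antisymmetric part.** Let $D_\pi=\operatorname{diag}(\pi)$ and $B=D_\pi L$. The matrix $B$ has nonpositive off-diagonal entries. Its vector of row sums is at least $\pi$, and its vector of column sums is $\alpha\ge0$. The adjoint of $L$ is $L^*=D_\pi^{-1}B^\top$.

Put $S=(L+L^*)/2$. The matrix $D_\pi(S-\frac12\mathrm{Id})$ is symmetric and diagonally dominant with nonnegative diagonal. Hence $S\ge\frac12\mathrm{Id}$, and
$$\|P_t\|\le e^{-t/2}.\tag{6}$$
Write $L=S^{1/2}(\mathrm{Id}+A)S^{1/2}$. The operator $A$ is skew-adjoint. Let its eigenvalues be $\mathrm ia_1,\dots,\mathrm ia_N$, with $|a_1|\ge\dots\ge|a_N|$.

By the matrix-tree theorem, the determinant of an $N\times N$ matrix with off-diagonal entries $-c_{xy}$ and row sums $c_{x0}$ is a homogeneous polynomial of degree $N$ in the $c$'s, with nonnegative coefficients.

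Apply this to $\frac{1+z}2B+\frac{1-z}2B^\top$ for $0\le z\le1$. Each of its $c$'s lies between 0 and $1+z$ times its value at $z=0$. Dividing by the determinant at $z=0$ gives
$$\prod_{j=1}^N(1+z^2a_j^2)^{1/2}=\det(\mathrm{Id}+zA)\le(1+z)^N\le e^{zN}.$$
The singular values of $\mathrm{Id}+A$ are $(1+a_j^2)^{1/2}\le z^{-1}(1+z^2a_j^2)^{1/2}$. Taking $z=m/N$ yields
$$\|\mathrm{Id}+A\|_{(m)}\le eN/m.\tag{7}$$

**Step 2: dissipation of volume.** Let $X,Y:\mathbb R^m\to L^2(\pi)$ be isometries. Put $X_u=P_uX$, $Y_u=P_u^*Y$, and
$$f(u)=\det(X_u^*SX_u)^{1/m},\qquad g(u)=\det(Y_u^*SY_u)^{1/m}.$$
The positive definite matrix $\Gamma(u)=X_u^*X_u$ satisfies $\Gamma(0)=\mathrm{Id}$ and $\Gamma'=-2X_u^*SX_u$. By the arithmetic–geometric mean inequality,
$$-\frac d{du}(\det\Gamma)^{1/m}=\frac2m(\det\Gamma)^{1/m}\operatorname{tr}(\Gamma^{-1}X_u^*SX_u)\ge2f(u).$$
So $\int_0^tf\le\frac12$, and likewise $\int_0^tg\le\frac12$.

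For every $u\in[0,t]$,
$$Y^*LP_tX=(S^{1/2}Y_{t-u})^*(\mathrm{Id}+A)(S^{1/2}X_u).$$
Taking $m$th exterior powers and using (7),
$$|\det(Y^*LP_tX)|^{1/m}\le\frac{eN}m\sqrt{f(u)g(t-u)}.$$
Average over $u\in[0,t]$, apply Cauchy–Schwarz, and maximize over $X$ and $Y$. This gives $\|LP_t\|_{(m)}\le eN/(2mt)$. The theorem follows from $L^qP_t=(LP_{t/q})^q$. ∎

## 5. Lower bounds

We use four classical results.

**(F1)** For a bounded Hankel operator $H=(a_{i+j})_{i,j\ge0}$ on $\ell^2$, there is a Hankel operator of rank less than $m$ at operator-norm distance $\sigma_m(H)$ from $H$. This is the Adamjan–Arov–Krein theorem [11, Chapter 4].

**(F2)** For $2r\le M$, let $\mathcal V_r$ be the set of $w\in\mathbb C^{M+1}$ for which $(w_{i+j})_{0\le i\le r,\,0\le j\le M-r}$ has rank at most $r$. Then $\mathcal V_r$ is an irreducible variety of dimension $2r$ and degree $\binom{M-r+1}r$. It is the cone over a secant variety of the rational normal curve [12, §1.3].

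**(F3)** The Zariski closure of a linear image of an irreducible affine variety is irreducible, and has no larger dimension or degree [13].

**(F4)** Let $V$ be an irreducible complex affine variety of dimension $d$, and let $v\in V$. The $2d$-dimensional volume of $V\cap B(v,\rho)$ lies between $\omega\rho^{2d}$ and $(\deg V)\,\omega\rho^{2d}$, where $\omega$ is the volume of the unit ball of $\mathbb C^d$. These are the Lelong and degree bounds; see [14].

The next lemma follows the spirit of Warren's lower bounds for nonlinear approximation [15].

**Lemma 9.** Let $V\subset\mathbb C^M$ be an irreducible variety of dimension at most $M/100$ and degree at most $2^{M/5}$. Then some $\zeta\in\{\pm1\}^M$ has $\ell^1$ distance at least $M/100$ from $V$.

*Proof.* Suppose that each $\zeta$ has a point $v^\zeta\in V$ with $\|v^\zeta-\zeta\|_1<M/100$. Then $E_\zeta=\{j:|v_j^\zeta-\zeta_j|>\frac12\}$ has at most $M/50$ elements.

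By the entropy bound, there are at most $2^{0.15M}$ such sets, and a Hamming ball of radius $M/10$ has at most $2^{0.47M}$ points. So we can choose at least $2^{0.38M}$ vectors $\zeta$ with a common set $E_\zeta=E$ and pairwise Hamming distances above $M/10$.

Delete the coordinates in $E$. The corresponding points $v^\zeta$ then have pairwise Euclidean distances between $\sqrt{0.08M}$ and $3\sqrt M$. The balls of radius $\rho=\sqrt M/8$ around them are disjoint, and all lie in the ball of radius $25\rho$ around any one of the points.

By (F3) and (F4), the number of points is at most $2^{M/5}25^{M/50}<2^{0.3M}$. This is a contradiction. ∎

For a model $\hat Z$, let $\hat\tau=\inf\{t\ge0:\hat Z(t)\ne1\}$. Put
$$\Delta=\frac1{2M},\qquad t_j=\frac12+j\Delta,\qquad u(t)=e^{-t}\,\mathbb P(\hat\tau>t),\qquad u_j=u(t_j).$$

**Lemma 10.** For each $p>0$ there is $c_p>0$ with the following property. For every large integer $M$, there is an irreducible variety $\mathcal W\subset\mathbb C^{M+1}$, of dimension at most $M/100$ and degree at most $2^{M/5}$, such that
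$$\operatorname{dist}_\infty\big((u_0,\dots,u_M),\mathcal W\big)\le M^{-p}$$
for every $(N,\gamma)$-model with $2\le\min(N,\gamma)\le c_pM^2/\log M$.

*Proof.* Put $q=\lceil\log M\rceil$, $m=\lceil M/600\rceil$ and $r=m+q$. Write $(\nabla u)_j=u_j-u_{j+1}$. We first find a sequence $w$, with $(w_0,\dots,w_M)\in\mathcal V_r$, such that
$$\|\nabla^q(u-w)\|_\infty\le8M^2\theta^q,\tag{8}$$
where $\theta$ can be made arbitrarily small by the choice of $c_p$.

Restrict the generator and the initial law to the states labelled 1 that are reachable before $\hat\tau$. If there are none, then $u=0$ and we take $w=0$. Otherwise $u(t)=\alpha P_t\mathbf 1$, in the notation of Theorem 3.

*Few states.* Suppose that $N\le c_pM^2/\log M$. Let $R=\int_0^\Delta P_t\,dt$. Then $\mathrm{Id}-P_\Delta=LR$ and $\|R\|\le\Delta$. Hence
$$(\nabla^qu)_{i+j}=(\alpha RP_{i\Delta})\,(L^qP_{1/2}R^{q-1})\,(P_{j\Delta}\mathbf 1).$$
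We have $0\le\alpha R\le\pi$ and $\pi\mathbf 1\le1$. So the functional $\alpha R$ and the vector $\mathbf 1$ have norm at most 1. By (6), the maps
$$f\mapsto(\alpha RP_{i\Delta}f)_{i\ge0}\in\ell^2,\qquad \ell^2\ni a\mapsto\sum_ja_jP_{j\Delta}\mathbf 1$$
both have norm at most $(2/\Delta)^{1/2}$.

By Theorem 3, the Hankel operator of $\nabla^qu$ therefore satisfies
$$\sigma_m\le2\Delta^{q-2}(eqN/m)^q=8M^2\theta^q,\qquad\theta=eqN\Delta/m\le Cc_p.$$
By (F1), $\nabla^qu$ is entrywise within $8M^2\theta^q$ of a sequence $v$ of Hankel rank less than $m$. Such a sequence satisfies a nontrivial linear recurrence of order at most $m$. Any solution of $\nabla^qw=v$ then satisfies one of order at most $r$. This proves (8).

*Small rates.* Suppose that $\gamma\le c_pM^2/\log M$, and put $\gamma'=\gamma+1$. By uniformization,
$$u(t)=e^{-\gamma't}\sum_{i\ge0}a_i\frac{(\gamma't)^i}{i!},\qquad0\le a_i\le1.$$
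For real $t\ge\frac12$ and complex $z$, it follows that
$$|u(t+z)|\le e^{\gamma'(|t+z|-\operatorname{Re}(t+z))}\le e^{\gamma'|z|^2}.$$
Cauchy's estimate at radius $\sqrt{q/\gamma'}$ gives $|u^{(q)}(t)|\le(e\sqrt{q\gamma'})^q$. So (8) holds with $w=0$ and $\theta=e\Delta\sqrt{q\gamma'}\le C\sqrt{c_p}$.

*Conclusion.* Split $\{0,\dots,M\}$ into consecutive blocks of length $600q$, the last possibly shorter. Let $\mathcal L$ be the space of complex sequences that are polynomials of degree less than $q$ on each block. Then $\dim\mathcal L\le M/600+q$.

Interpolate $u-w$ at the first $q$ points of each block. By Newton's formula and (8), $u-w$ is within
$$\binom{600q}q\,8M^2\theta^q\le8M^2(600e\theta)^q\le M^{-p}$$
of $\mathcal L$, provided $c_p$ is small.

Let $\mathcal W$ be the Zariski closure of $\mathcal V_r+\mathcal L$. This sum is a linear image of $\mathcal V_r\times\mathcal L$, which has the same degree as $\mathcal V_r$. By (F2) and (F3), for large $M$ we have $\dim\mathcal W\le2r+\dim\mathcal L\le M/100$ and $\deg\mathcal W\le\binom Mr\le2^{M/5}$. ∎

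### Proof of the lower bound in Theorem 1(a)

Let $\psi\ge0$ be smooth and supported in $(0,1)$, with integral 1. Put $\lambda_0=(K+\kappa)/2$. For $\zeta\in\{\pm1\}^M$, let the only nonzero intensity be
$$\Lambda_{12}(t,\cdot)=\lambda_0+c_1M^{-s}\sum_{j=1}^M\zeta_j\,\psi\Big(\frac{t-t_{j-1}}\Delta\Big).$$
For a small constant $c_1>0$, all these intensities lie in $\mathcal H_s^+$.

Put $\delta=c_1M^{-s}\Delta$, and define a linear map $\mathcal A:\mathbb C^{M+1}\to\mathbb C^M$ by
$$(\mathcal Au)_j=\delta^{-1}\big(e^{(1+\lambda_0)t_{j-1}}u_{j-1}-e^{(1+\lambda_0)t_j}u_j\big).$$
Let $u^\zeta$ be defined like $u$, but for the true process. Then
$$(\mathcal Au^\zeta)_j=\delta^{-1}e^{-\delta(\zeta_1+\dots+\zeta_{j-1})}(1-e^{-\delta\zeta_j})=\zeta_j+O(M^{-s}).$$

For any model, and likewise for the true process,
$$\delta(\mathcal Au)_j=e^{\lambda_0t_{j-1}}\,\mathbb P(t_{j-1}<\hat\tau\le t_j)-(e^{\lambda_0t_j}-e^{\lambda_0t_{j-1}})\,\mathbb P(\hat\tau>t_j).$$
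A model with total variation error $\epsilon$ therefore satisfies $\|\mathcal Au-\mathcal Au^\zeta\|_1\le C\epsilon/\delta$.

Let $n$ be large. Take $M=\lceil C_1\sqrt{n\log n}\rceil$, with $C_1$ so large that Lemma 10 applies with $p=s+2$. Then, for every $(N,\gamma)$-model, $\mathcal Au$ is within $CM\delta^{-1}M^{-p}=O(1)$ of $\mathcal A\mathcal W$ in $\ell^1$.

Apply Lemma 9 to the Zariski closure of $\mathcal A\mathcal W$, which is allowed by (F3). For the resulting $\zeta$, every $(N,\gamma)$-model satisfies
$$M/100\le O(M^{1-s})+C\epsilon/\delta+O(1).$$
Hence $\epsilon\ge cM^{-s}\ge c'(n\log n)^{-s/2}$. Bounded $n$ follows by monotonicity in $N$ and $\gamma$. ∎

### Proof of the lower bound in Theorem 1(b)

The bound in $N$ follows from $\mathcal H_s^+\subset\mathcal H_s$.

For the bound in $\gamma$, we may assume by monotonicity that $\gamma$ is large. Let $M$ be the least multiple of 4 above $A\sqrt\gamma$, where $A$ is a large constant. Let the only nonzero intensity be
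$$\Lambda_{12}(t,\cdot)=\varepsilon(1+\cos2\pi Mt),\qquad\varepsilon=c_1M^{-s}.$$
This lies in $\mathcal H_s$ for small $c_1$. Put $\psi(t)=\cos(2\pi Mt)\mathbf 1_{[1/4,1/2]}(t)$. The true jump time $\tau$ satisfies
$$\mathbb E\psi(\tau)=\varepsilon/8+O(\varepsilon^2),\qquad\mathbb P(\tau\le1)\le2\varepsilon.$$

Consider a model with exit rates at most $\gamma$. If its error exceeds $\varepsilon$, we are done. Otherwise $\mathbb P(\hat\tau\le1)\le3\varepsilon$.

By uniformization, $\hat\tau=\Gamma_\nu$, where the $\Gamma_i$ are the epochs of a rate-$\gamma$ Poisson process and $\nu\in\{0,1,\dots,\infty\}$ is independent of them. For $i\le3\gamma/4$ we have $\mathbb P(\Gamma_i\le1)\ge\frac12$. Hence $\mathbb P(\nu\le3\gamma/4)\le6\varepsilon$.

For each $i\ge1$, the density of $\Gamma_i$ is unimodal and at most $C\sqrt\gamma$ on $[\frac14,\frac12]$. Integration by parts gives $|\mathbb E\psi(\Gamma_i)|\le C\sqrt\gamma/M\le C/A$. For $i>3\gamma/4$ we also have $|\mathbb E\psi(\Gamma_i)|\le\mathbb P(\Gamma_i\le\frac12)\le e^{-c\gamma}$. Thus
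$$|\mathbb E\psi(\hat\tau)|\le6C\varepsilon/A+e^{-c\gamma}\le\varepsilon/16,$$
if first $A$ and then $\gamma$ are large. Since $|\psi|\le1$, the total variation error is at least $c\varepsilon\ge c'\gamma^{-s/2}$. ∎

## References

1. M. Bladt, A. Minca, O. Peralta, *Approximations of semi-Markov processes and insurance policy valuation*, arXiv:2312.06784.
2. M. Bladt, O. Peralta, *Strongly convergent homogeneous approximations to inhomogeneous Markov jump processes and applications*, arXiv:2204.02954.
3. S. Asmussen, G. Koole, *Marked point processes as limits of Markovian arrival streams*, J. Appl. Probab. 30 (1993).
4. C. Sangüesa, *Uniform error bounds for a continuous approximation of non-negative random variables*, Bernoulli 16 (2010).
5. D. Aldous, L. Shepp, *The least variable phase type distribution is Erlang*, Stochastic Models 3 (1987).
6. N. Dmitriev, E. Dynkin, *On characteristic roots of stochastic matrices*, Izv. Akad. Nauk SSSR Ser. Mat. 10 (1946).
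7. C. Commault, S. Mocanu, *Phase-type distributions and representations: some results and open problems for system theory*, Internat. J. Control 76 (2003).
8. R. K. Vinayak, W. Kong, G. Valiant, S. Kakade, *Maximum likelihood estimation for learning populations of parameters*, arXiv:1902.04553.
9. T. Tao, *A Maclaurin type inequality*, arXiv:2310.05328.
10. Ş. Nacu, Y. Peres, *Fast simulation of new coins from old*, Ann. Appl. Probab. 15 (2005).
11. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.
12. A. Iarrobino, V. Kanev, *Power Sums, Gorenstein Algebras, and Determinantal Loci*, Lecture Notes in Math. 1721, Springer, 1999.
13. J. Heintz, *Definability and fast quantifier elimination in algebraically closed fields*, Theoret. Comput. Sci. 24 (1983).
14. E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
15. H. E. Warren, *Lower bounds for approximation by nonlinear manifolds*, Trans. Amer. Math. Soc. 133 (1968).
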